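# A short proof that Hamiltonicity in random directed graphs is born resilient

Claude

*Autonomous unpublished manuscript*

**Abstract.** Montgomery proved that the random digraph process is $(1/2-\varepsilon)$-resiliently Hamiltonian from the moment its minimum in- and out-degree reach 1, and that the constant $1/2$ is optimal. We give a short, self-contained proof of the full theorem. The new ingredient is an elementary lemma that partitions an expanding digraph into few paths whose endpoints avoid any prescribed eighth of the vertices. It replaces the multi-stage vertex partitions of the original proof and makes the local lemma unnecessary.

## 1. Introduction

The random digraph process $D_0,D_1,\dots,D_{n(n-1)}$ starts with $n$ isolated vertices and adds the possible arcs in uniformly random order. A digraph $D$ is *$\alpha$-resiliently Hamiltonian* if $D-H$ has a directed Hamilton cycle for every $H\subseteq D$ with $d_H^+(v)\le\alpha d_D^+(v)$ and $d_H^-(v)\le\alpha d_D^-(v)$ for all $v$.

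**Theorem 1** (Montgomery [13]). *Let $\varepsilon>0$. With probability $1-o(1)$, every $D_M$ with minimum in- and out-degree at least $1$ is $(1/2-\varepsilon)$-resiliently Hamiltonian, but not $(1/2+\varepsilon)$-resiliently Hamiltonian.*

**Previous work.** Frieze [6] proved that these digraphs are Hamiltonian. For the binomial random digraph $D(n,p)$, resilience $1/2-o(1)$ was proved by Hefetz, Steger and Sudakov [9] for $p\gg\log n/\sqrt n$. Ferber, Nenadov, Noever, Peter and Škorić [4] extended this to $p\gg\log^8n/n$. The undirected analogues are due to Lee and Sudakov [11], Montgomery [12], and Nenadov, Steger and Trujić [15].

To my knowledge, [13] contains the only previous proof of Theorem 1. The later Hamiltonicity theorems for expanders and pseudorandom graphs in [1, 2, 14] concern undirected graphs. Müyesser's short argument [14] also needs degree at least of order $\log^3 n$.

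**What is new.** The proof in [13] covers the digraph by few paths, joins them through a reservoir, and absorbs the unused part of the reservoir. At the hitting time, the reservoir has only $O(n\log\log n/\log n)$ elements, so many vertices may have no neighbour in it. The main difficulty is to find a cover that has fewer paths than this and whose endpoints can all reach the reservoir.

In [13], the cover and the connections are built on nested vertex partitions that keep control of individual degrees. This takes seven applications of a partition lemma based on the local lemma, with parameters involving up to seven iterated logarithms.

Our proof makes three changes.

1. Lemma 2 finds the cover deterministically, using Hall's theorem and one exchange operation. Its endpoints avoid an *arbitrary* set of $n/8$ vertices. The reservoir therefore only has to serve most vertices, and one uniformly random choice achieves this. No partition lemma is needed.
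2. We treat the in-side and out-side of a vertex as separate "ports". One joining lemma then builds the absorbers and closes the cycle, without subdividing the set through which it routes.
3. For optimality, we create an independent set of size greater than $n/2$ instead of disconnecting the digraph. This needs neither the local lemma nor any analysis of low-degree vertices.

**What is borrowed.** The absorber, the use of connections of constant average length, and the contraction of low-degree vertices come from [13]. Lemma 3 uses the tree-growing method of Friedman and Pippenger [5], with unused branches released as in Feldman, Friedman and Pippenger [3] and in the work of Glebov, Johannsen and Krivelevich (see [7]). The idea of first hiding unwanted vertices inside paths appears, for undirected graphs, in Glock, Munhá Correia and Sudakov [8, Section 6].

We prove everything we need apart from the theorems of Hall and König, Markov's inequality, and the following Chernoff bounds [10, Chapter 2]. If $\xi$ is binomial or hypergeometric with mean $\mu$, then
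$$\mathbb P(|\xi-\mu|\ge x)\le 2e^{-x^2/(2\mu+x)}\qquad(x>0).$$
Also, $e^{-\mu}(e\mu/a)^a$ bounds $\mathbb P(\xi\ge a)$ for $a\ge\mu$, and bounds $\mathbb P(\xi\le a)$ for $0<a\le\mu$.

**Conventions.** Paths and cycles are directed unless stated otherwise. A single vertex counts as a path, and auxiliary digraphs may have loops. The sets $N^+(S)$ and $N^-(S)$ consist of all out-neighbours and all in-neighbours of vertices of $S$; they may meet $S$. We write $e(S)$ for the number of arcs inside $S$.

Each vertex $v$ has two *ports*: an out-port with neighbourhood $N^+(v)$ and an in-port with neighbourhood $N^-(v)$. For a set $S$ of ports, $N(S)$ is the union of their neighbourhoods. In any set of ports, at least half are of the same type.

For a family $\mathcal P$ of disjoint paths in $G$, let $G[\mathcal P]$ be the digraph on $\mathcal P$ in which $P\to Q$ if $G$ has an arc from the last vertex of $P$ to the first vertex of $Q$. Its paths and cycles expand to paths and cycles of $G$. To *contract* some disjoint paths is to pass to $G[\mathcal P]$, where $\mathcal P$ consists of these paths and all remaining single vertices.

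## 2. Few paths with endpoints outside a given set

**Lemma 2.** *Let $m$ be a positive integer, let $0<\varepsilon\le1/2$, and let $\Gamma$ be a digraph on $n$ vertices. Suppose that*

- *$|N(S)|\ge2|S|$ for every set $S$ of at most $m$ ports, and*
- *$|N(S)|\ge(1/2+\varepsilon)n$ for every set $S$ of $m$ ports.*

*Then, for every set $Z$ of at most $n/8$ vertices, $V(\Gamma)$ can be partitioned into at most $m/\varepsilon$ paths with no endpoint in $Z$.*

*Proof.* We first find a partition with no endpoint in $Z$, and then reduce the number of paths.

*Avoiding $Z$.* Every set $S$ of ports of vertices in $Z$ has $|N(S)|\ge2|S|$. For $|S|>m$, this holds because $|N(S)|\ge n/2\ge4|Z|$. By Hall's theorem, we can give each of these ports two of its neighbours as *children*, with all children distinct.

Draw a link from each $z\in Z$ to its four children. Every vertex receives at most one link, so the directed cycles of links are vertex-disjoint. Hence each port has a child whose link lies on no such cycle. Keep one such child for each port. The remaining links form a rooted forest in which every $z\in Z$ has one out-child and one in-child.

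Go through $Z$, taking ancestors before descendants. If $z$ is not yet covered, follow out-children from $z$ until leaving $Z$, and do the same with in-children. The two branches form a directed path through $z$ with both endpoints outside $Z$.

This path is disjoint from the earlier ones. Indeed, an earlier path containing a descendant of $z$ would have been grown from an ancestor of $z$, and so would contain $z$. Once $Z$ is covered, add the uncovered vertices as one-vertex paths.

*Reducing the number of paths.* Suppose the partition has more than $m/\varepsilon\ge 2m$ paths. Its $2m$ shortest paths contain fewer than $2\varepsilon n$ vertices in total. Let $A$ consist of the last vertices of $m$ of them, and let $B$ consist of the first vertices of the other $m$.

Let $\sigma$ be the permutation sending each vertex to its successor on its path, and the last vertex of each path to the first. Both $\sigma^{-1}(N^+(A))$ and $N^-(B)$ have at least $(1/2+\varepsilon)n$ elements. They therefore share at least $2\varepsilon n$ vertices, so some common vertex $w$ lies on a path $Q$ that is not among the $2m$ shortest. Choose a path $P$ ending at some $a\in A$ with $a\to\sigma(w)$, and a path $P'$ starting at some $b\in B$ with $w\to b$.

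If $w$ is the last vertex of $Q$, replace $P,Q,P'$ by the single path $PQP'$. Otherwise write $Q=Q_1Q_2$, where $Q_1$ ends at $w$, and replace the three paths by
$$PQ_2\qquad\text{and}\qquad Q_1P'.$$
In both cases the number of paths falls and no new endpoint appears. Repeat until at most $m/\varepsilon$ paths remain. ∎

## 3. Joining paths

Fix a positive integer $m$. For an integer $K\ge2$, call $F\subseteq V(\Gamma)$ a *$(K,r)$-hub* of $\Gamma$ if the following hold.

- **(H1)** $|N(S)\cap F|\ge K|S|$ for every set $S$ of at most $m$ ports of $\Gamma$.
- **(H2)** $|N(S)\cap F|\ge r$ for every set $S$ of $m$ ports of $\Gamma$.
- **(H3)** $|N^+(S)\cap N^-(S')\cap F|\ge r$ for all $m$-element sets $S,S'\subseteq F$.

**Lemma 3.** *Let $F$ be a $(K,r)$-hub of $\Gamma$ with $r\ge7Km$. Let $A,B\subseteq V(\Gamma)\setminus F$ be sets of size $k$, not necessarily disjoint, where $1\le k\le m$. Then there is a path $Q$ from some $a\in A$ to some $b\in B$ (a cycle if $a=b$) whose set $I$ of interior vertices satisfies*
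$$\emptyset\ne I\subseteq F,\qquad |I|\le3+2\log_K(m/k).$$
*Moreover, if $a\ne b$, then $F\setminus I$ is a $(K,r-|I|)$-hub after $Q$ is contracted.*

*Proof.* Give every port $K$ *requests*. To *serve* a request is to assign to it a previously unassigned vertex of $F$ in the neighbourhood of its port. For a set $T$ of unserved requests, let $N'(T)$ be the set of unassigned vertices of $F$ that could serve a member of $T$.

We claim that up to $4Km$ requests, chosen one at a time, can be served while maintaining
$$|N'(T)|\ge|T|\quad\text{for every set $T$ of at most $2Km$ unserved requests.}\tag{1}$$

If $|T|\ge Km$, then $T$ involves at least $m$ ports. Thus (H2) gives $|N'(T)|\ge r-4Km>2Km$ throughout. For smaller $T$, condition (1) holds initially by (H1), applied to $\lceil|T|/K\rceil$ of its ports.

Call $T$ *tight* if equality holds in (1). Tight sets have fewer than $Km$ elements. The union of two tight sets is tight, because (1) applies to their union and intersection, and
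$$|N'(T_1\cup T_2)|\le|N'(T_1)|+|N'(T_2)|-|N'(T_1\cap T_2)|\le|T_1\cup T_2|.$$
To serve a request $\rho$, let $T$ be the union of all tight sets not containing $\rho$. Since $T$ is tight, (1) for $T\cup\{\rho\}$ gives a vertex in $N'(\{\rho\})\setminus N'(T)$. Assign it to $\rho$. No tight set of remaining requests loses a neighbour, so (1) persists. This proves the claim.

Let $j$ be the least positive integer with $kK^j\ge m$. Serve all requests of the out-ports of $A$, then those of the out-ports of the vertices just assigned, and so on for $j$ rounds. Do the same from $B$ using in-ports. This grows trees directed out of $A$ and into $B$, and serves at most $4kK^j\le4Km$ requests.

Each side has at least $m$ leaves, all in $F$. By (H3), at least $r$ vertices of $F$ receive an arc from a leaf on the $A$-side and send an arc to a leaf on the $B$-side. Choose such a vertex $z$ that is unassigned and lies outside $N'(T^*)$, where $T^*$ is the union of all tight sets. These restrictions exclude fewer than $5Km$ vertices. Condition (1) remains true when $z$ is made unavailable.

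Let $Q$ consist of $z$ and the two corresponding tree branches. It has $2j+1\le3+2\log_K(m/k)$ interior vertices.

Suppose $a\ne b$. The ports that survive contraction are the in-port of $a$, the out-port of $b$, and the ports of vertices outside $Q$. None of their requests was served by a vertex of $I$. Take a set $S$ of at most $m$ surviving ports, and suppose that $h$ of its $K|S|$ requests were served. These give $h$ assigned neighbours in $F\setminus I$. By (1), the other requests give at least $K|S|-h$ unassigned neighbours different from $z$. Thus (H1) holds for $F\setminus I$. Conditions (H2) and (H3) clearly hold with $r-|I|$. ∎

**Corollary 4.** *Suppose that $\Gamma$ has a $(2,r)$-hub $F$ with exactly $s\ge1$ vertices outside it. If $r\ge3s+23m$, then some cycle of $\Gamma$ contains all these $s$ vertices.*

*Proof.* When $i$ vertices remain outside the hub, apply Lemma 3 with $k=\min\{m,\lceil i/3\rceil\}$. If $i\ge2$, choose $A,B$ disjoint and contract the resulting path, which reduces $i$ by one. If $i=1$, take $A=B$ to close the cycle. The total number of hub vertices used is at most
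$$3s+2\sum_{i=1}^{3m}\log_2\frac{3m}{i}\le3s+6m\log_2e\le3s+9m,$$
where we used $(3m)!\ge(3m/e)^{3m}$. So the second hub parameter never falls below $14m$, and Lemma 3 applies at every step. ∎

## 4. A criterion for Hamiltonicity

**Proposition 5.** *Fix $0<\varepsilon\le1/2$. Let positive integers $d,m,t$ and a real $\theta>0$ depend on $n$, with*
$$d=\Omega(\log n),\qquad \frac nd\le m=o(t),\qquad t\le\frac{\varepsilon n\log\log n}{20\log n},\qquad\theta=o\!\left(\frac{dt}n\right).$$
*For large $n$, every $n$-vertex digraph $G$ with the following properties is Hamiltonian.*

- **(G1)** *All in- and out-degrees are at least $d$.*
- **(G2)** *$|N^+(S)|,|N^-(S)|\ge(1/2+\varepsilon)n$ for every set $S$ of at least $m/2$ vertices.*
- **(G3)** *$e(S)\le\theta|S|\max\{1,|S|/m\}$ for every vertex set $S$.*

How large $n$ must be depends only on $\varepsilon$ and on the bounds implicit in the asymptotic hypotheses.

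*Proof.* Put $\lambda=dt/n$. Then $\lambda\ge t/m\to\infty$ and $\theta=o(\lambda)$.

We first note that (G3) turns degrees into expansion. If $1\le|S|\le m$ and every vertex of $S$ has at least $q$ out-neighbours in a set $T$, then
$$|N^+(S)\cap T|\ge\big(\sqrt{q/\theta}-1\big)|S|.\tag{2}$$
Indeed, if $S\cup(N^+(S)\cap T)$ has size $k|S|$, then it spans at least $q|S|$ and at most $\theta k^2|S|$ arcs. The same statement holds for in-neighbours.

**Step 1: four random sets.** Choose disjoint $t$-element sets $U,X,Y,W$ uniformly at random, and let $F_0$ be the set of remaining vertices. Call a vertex *poor* if it has fewer than $\lambda/2$ out-neighbours in $X$ or fewer than $\lambda/2$ in-neighbours in $Y$. With probability $1-o(1)$, the following hold.

- **(R1)** Every vertex has at least $d/2$ out-neighbours and at least $d/2$ in-neighbours in $F_0$.
- **(R2)** For distinct $T,T'\in\{U,X,Y,W\}$, every $S\subseteq T$ with $|S|\ge m/2$ has at least $(1+\varepsilon)t/2$ out-neighbours in $T'$, and likewise for in-neighbours.
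- **(R3)** At most $n/20$ vertices are poor, and at most $m$ of them lie in $X\cup Y$.

For (R1), fix $d$ neighbours of a port. The probability that at least half of them lie outside $F_0$ is at most $2^d(4t/n)^{d/2}=n^{-\omega(1)}$.

For (R2), condition on $T$. By (G2) and Chernoff's bound, a given $S$ fails with probability $e^{-\Omega(t)}$. It suffices to consider the $\binom t{\lceil m/2\rceil}=e^{o(t)}$ sets of size $\lceil m/2\rceil$.

For (R3), a vertex is poor with probability $e^{-\Omega(\lambda)}=o(1/\lambda)$, even after conditioning on which of the five sets contains it. The two expected counts are therefore $o(n)$ and $o(t/\lambda)=o(m)$, and Markov's inequality applies.

Fix sets satisfying (R1)–(R3).

**Step 2: absorbers.** For $T,T'$ as in (R2), there is a matching of at least $t-m$ arcs from $T$ to $T'$. Otherwise, König's theorem gives $S\subseteq T$ and $S'\subseteq T'$ with $|S|+|S'|>t+m$ and no arc from $S$ to $S'$. Both sets then have more than $m$ elements, so (R2) forces both to have fewer than $t/2$, a contradiction.

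Combine such matchings from $U$ to $X$, from $U$ to $W$, and from $Y$ to $W$. We obtain at least $t-3m$ disjoint quadruples $(u_i,x_i,y_i,w_i)\in U\times X\times Y\times W$ with arcs
$$u_i\to x_i,\qquad u_i\to w_i,\qquad y_i\to w_i.$$
Contract all the arcs $u_ix_i$ and $y_iw_i$, and put $K=\lfloor(\log n)^{1/3}\rfloor$.

The set $F_0$ is a $(K,\varepsilon n)$-hub. Condition (H1) follows from (R1) and (2), because $\sqrt{d/(2\theta)}\ge\sqrt{n/(2t)}\ge2K+1$. Conditions (H2) and (H3) follow from (G2) and $4t=o(n)$.

For each $i$ in turn, apply Lemma 3 with $k=1$ to join $u_ix_i$ to $y_iw_i$, and contract the resulting path. As a path of $G$, each has at most $7+2\log_Km\le7\log n/\log\log n$ vertices. Together they have at most $\varepsilon n/2$ vertices. Hence the second hub parameter stays at least $\varepsilon n/2\ge7Km$, and the lemma applies each time.

We now have disjoint paths $u_iR_iw_i$ in $G$, where $R_i$ runs from $x_i$ to $y_i$. Call $u_iR_iw_i$ an *absorber* and $R_i$ its *piece*. Since $u_i\to w_i$, the piece can be cut out of its absorber and reinserted later.

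Let $\Gamma$ be $G$ with all absorbers contracted, so $|V(\Gamma)|\ge3n/4$. It satisfies the hypotheses of Lemma 2 with $\varepsilon/2$ in place of $\varepsilon$. The first holds because $\Gamma$ still has a hub. The second follows from (G2), because the absorbers contain at most $\varepsilon n/2$ vertices.

**Step 3: the reservoir.** Given a family $F$ of pieces, call a vertex of $G$ *good* if it has at least $\lambda/4$ out-neighbours in $\{x_i:R_i\in F\}$ and at least $\lambda/4$ in-neighbours in $\{y_i:R_i\in F\}$. Otherwise call it *bad*.

Start with $F$ consisting of all pieces. While some piece in $F$ has a bad endpoint, discard that piece from $F$. A bad vertex stays bad during this process.

Consider any moment when at most $2m$ pieces have been discarded. Let $J$ be the set of vertices in $X\cup Y$ that are not endpoints of pieces in $F$, so $|J|\le10m$. A vertex that is bad but not poor is joined to $J$ by at least $\lambda/4$ arcs. If there were $m$ such vertices, then together with $J$ they would span at least $m\lambda/8$ arcs on at most $11m$ vertices. But (G3) allows only $121\theta m=o(m\lambda)$ arcs. So fewer than $m$ vertices are bad but not poor.

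By (R3), fewer than $2m$ vertices of $X\cup Y$ are therefore bad. Each discarded piece contains one of them, so the number of discarded pieces never reaches $2m$. When the process stops:

- $|F|\ge t-5m$;
- both endpoints of every piece in $F$ are good;
- at most $n/20+m\le|V(\Gamma)|/8$ vertices are bad.

**Step 4: cover, join and absorb.** Apply Lemma 2 to $\Gamma$, taking $Z$ to be the vertices that, as paths of $G$, contain a bad vertex. Expanding the absorbers gives a partition of $V(G)$ into $s\le2m/\varepsilon$ paths with good endpoints. Every absorber is a subpath of one of them.

For each $R_i\in F$, replace $u_iR_iw_i$ by the arc $u_iw_i$. This leaves a family $\mathcal P$ of $s$ paths with the same endpoints, and $\mathcal P\cup F$ partitions $V(G)$.

We claim that $F$ is a $(2,r)$-hub of $G[\mathcal P\cup F]$ for some $r=\omega(m)$. All paths in $\mathcal P\cup F$ have good endpoints. Thus (2), with $q=\lambda/4$, shows that every set $S$ of at most $m$ ports has at least
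$$\tfrac12\big(\sqrt{\lambda/(4\theta)}-1\big)|S|=\omega(1)\,|S|$$
neighbours in $F$. This gives (H1) and (H2).

By (R2) for $X$ and $Y$, any $m$ pieces of $F$ have at least $(1+\varepsilon)t/2-5m$ out-neighbours in $F$, and likewise for in-neighbours. Since $|F|\le t$, the intersection in (H3) has size at least $\varepsilon t-10m=\omega(m)$. This proves the claim.

Corollary 4 now gives a cycle of $G$ consisting of all paths in $\mathcal P$ and some pieces of $F$. For each piece $R_i\in F$ that it misses, replace its arc $u_iw_i$ by $u_iR_iw_i$. The result is a Hamilton cycle. ∎

## 5. The random digraph process

Both assertions of Theorem 1 become stronger as $\varepsilon$ decreases, so assume $\varepsilon<1/2$. Let $V$ be the vertex set.

Give the possible arcs independent uniform labels in $[0,1]$ and add them in increasing order. Let $D(p)$ consist of the arcs with label at most $p$. With probability $1-O(1/n)$, all labels are more than $n^{-5}$ apart. In that case, every $D_M$ equals $D(p)$ for some *grid value* $p\in\{0,n^{-5},2n^{-5},\dots,1\}$.

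Put $L=\log n$, $\ell=\log L$ and $p_0=0.9L/n$. The out-degrees in $D(p_0)$ are independent, and each is zero with probability $n^{-0.9+o(1)}$. With probability $1-o(1)$, one of them is zero. It therefore suffices to consider grid values $p\ge p_0$. Set
$$m=\left\lceil\frac{n\sqrt\ell}{L}\right\rceil,\qquad t=\left\lfloor\frac{\varepsilon n\ell}{50L}\right\rfloor,\qquad\theta=\frac{pt}{\sqrt{\log\ell}}.$$
For $T\subseteq V$, call a vertex *$T$-typical* if its numbers of out-neighbours and in-neighbours in $T$ both differ from $p|T|$ by at most $\varepsilon pn/10$.

**Lemma 6.** *With probability $1-o(1)$, the following hold in $D(p)$ for every grid value $p\ge p_0$.*

- **(D1)** *For every $T\subseteq V$, all but at most $m/10$ vertices are $T$-typical.*
- **(D2)** *$e(S)\le\theta|S|\max\{1,|S|/m\}$ for every $S\subseteq V$.*
- **(D3)** *Some set $B$ of at most $\sqrt n$ vertices contains every vertex of in- or out-degree less than $pn/1000$. No vertex of $B$ lies on a $2$-cycle, and distinct vertices of $B$ have distance at least $5$ in the underlying undirected graph.*

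*Proof.* A failure probability of $o(n^{-5})$ for each $p$ permits a union bound over the grid.

(D1) Fix $T$ and one of the two directions. The degrees of the vertices into $T$ in this direction are independent. Each deviates by more than the permitted amount with probability $e^{-\Omega(pn)}$. So at least $m/20$ of them deviate with probability at most $2^ne^{-\Omega(pnm)}=e^{-\omega(n)}$, as $pm\to\infty$. Sum over the $2^{n+1}$ choices of set and direction.

(D2) Put $\beta=epm/\theta$. For large $n$ we have $\beta\le\ell^{-1/3}$ and $\theta=\Omega(\ell/\sqrt{\log\ell})$. Hence $\beta^\theta\le1/(2L)$ and $\theta\ge7$. Also $en/m\le L$.

For $s\ge1$, write $\bar s=\max\{s,m\}$ and $q=\theta\bar s/m\ge\theta$. The probability that some $s$-set spans at least $qs$ arcs is at most
$$\binom ns\left(\frac{eps}{q}\right)^{qs}\le\left[\frac{en}{\bar s}\,\beta^q\left(\frac s{\bar s}\right)^{q-1}\right]^s\le2^{-s}\left(\frac sm\right)^6.$$
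The sum over $s$ is $O(m^{-6})=o(n^{-5})$.

(D3) For $p\ge p_0$, Chernoff's bound gives
$$\mathbb P\big(\mathrm{Bin}(n-5,p)\le pn/100\big)\le e^{-(n-5)p}(100e)^{pn/100}\le e^{-0.9pn}.\tag{3}$$
For $p\ge p_1:=10p_0$, we can thus take $B=\emptyset$, with failure probability at most $2n\cdot n^{-8.1}$.

For all $p\in[p_0,p_1]$, use the same set $B$: the vertices of in- or out-degree at most $p_0n/100$ in $D(p_0)$. It contains the required vertices. By (3), $\mathbb E|B|\le2n^{0.19}$.

The expected number of arbitrarily oriented paths of length $1$ to $4$ in $D(p_1)$ with both endpoints in $B$ is at most
$$\sum_{k=1}^4n^{k+1}(2p_1)^k\,(2n^{-0.81})^2=o(1).$$
Here we apply (3) to the arcs between each endpoint and the vertices outside the path. These two sets of arcs are disjoint from each other and from the path, so the events are independent. Similarly, the expected number of $2$-cycles of $D(p_1)$ meeting $B$ is at most $n^2p_1^2\cdot2n^{-0.81}=o(1)$. Markov's inequality now gives (D3) for all $p\in[p_0,p_1]$ at once. ∎

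*Proof of Theorem 1.* Let $p\ge p_0$, and suppose that $D=D(p)$ satisfies (D1)–(D3) and has minimum in- and out-degree at least 1.

**Resilience.** Obtain $D'$ from $D$ by deleting at most a $(1/2-\varepsilon)$-fraction of the out-arcs and of the in-arcs at each vertex.

Let $|S|\ge m/2$ and put $T=N^+_{D'}(S)$. By (D1), some $v\in S$ is both $T$-typical and $V$-typical in $D$. Hence
$$p|T|+\varepsilon pn/10\ \ge\ d^+_{D'}(v)\ \ge\ (1/2+\varepsilon)(1-\varepsilon/10)pn.$$
The same argument applies to in-neighbours, so
$$|N^\pm_{D'}(S)|\ge(1/2+4\varepsilon/5)n\qquad\text{whenever }|S|\ge m/2.\tag{4}$$

Every in- and out-degree of $D'$ is positive. For each $v\in B$, choose arcs $a_v\to v\to b_v$ in $D'$. By (D3), these form disjoint three-vertex paths with endpoints outside $B$, and each vertex has neighbours on at most one of them. Contract these paths in $D'$ to obtain a digraph $G$ on $n'=n-2|B|=(1-o(1))n$ vertices.

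We apply Proposition 5 to $G$ with $m,t$ as above, with $d=\lfloor pn/10^4\rfloor$, and with $n',\varepsilon/2,4\theta$ in place of $n,\varepsilon,\theta$. The conditions on the parameters hold uniformly for $p\ge p_0$. The three properties hold as follows.

- Each port of $G$ comes from a vertex outside $B$ and loses at most three neighbours in the contraction. It retains at least $pn/2000-3\ge d$, which gives (G1).
- Contraction reduces the size of any neighbourhood by at most $2|B|=o(n)$, so (4) gives (G2).
- The arcs inside a set $S\subseteq V(G)$ come from arcs of $D$ on at most $2|S|$ vertices. Thus (D2) gives (G3) with $4\theta$.

Therefore $G$ has a Hamilton cycle, which expands to a Hamilton cycle of $D'$.

**Optimality.** Take any set $T$ of $\lceil(1+\varepsilon)n/2\rceil$ vertices. Let $T'$ consist of its vertices that are both $T$-typical and $V$-typical. By (D1), $|T'|\ge|T|-m/5>n/2$. For each $v\in T'$ and each direction,
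$$|N_D^\pm(v)\cap T'|\le p|T|+\varepsilon pn/10\le(1/2+\varepsilon)(1-\varepsilon/10)pn\le(1/2+\varepsilon)d_D^\pm(v).$$
Deleting all arcs inside $T'$ therefore removes at most a $(1/2+\varepsilon)$-fraction of the out-arcs and of the in-arcs at each vertex. It leaves an independent set of more than $n/2$ vertices, so no Hamilton cycle remains. ∎
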